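# Universal Lattice Codes for Arbitrary Channel Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct lattice codes for the Gaussian channel whose matrix acts on the whole codeword, has no structure, and is known only to the receiver. For every rate $R<C$ there is an $\alpha>0$ such that a single lattice code of length $n$ has exponentially small error probability on every matrix of white-input capacity $C$ and norm at most $n^\alpha$. The receiver performs MMSE lattice decoding, and no dither is used. A polynomial bound on the norm is necessary: $\alpha$ cannot exceed $C/2R$. The compound set contains $e^{\Theta(n^2)}$ distinguishable matrices, too many for the usual averaging arguments. Our main tool is a Minkowski–Hlawka theorem whose failure probability can be as small as $e^{-cn^2\log n}$.

## I. Introduction

We study the real Gaussian channel
$$y=Hx+w, \tag{1}$$
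where $x\in\mathbb R^n$ is an entire codeword with $|x|^2\le n$, and $w$ is a standard Gaussian vector. The matrix $H$ has $n$ columns and any number of rows. The SNR is absorbed into $H$, and complex channels are covered by separating real and imaginary parts. The receiver knows $H$. The transmitter knows only that $H$ lies in
$$\mathbb H_n(C,\alpha)=\Big\{H:\ \tfrac1{2n}\log\det(I+H^{T}H)=C,\ \ \|H\|\le n^{\alpha}\Big\}. \tag{2}$$
Here $\|\cdot\|$ is the operator norm, and logarithms are natural. Thus $H$ may describe one use of an array with $n$ antennas, or a time-varying filter of unbounded memory. It may be chosen by an adversary who knows the code.

A *lattice code* is a set $\mathcal C=\{x\in\Lambda+x_0:|x|^2\le n\}$, where $\Lambda$ is a full-rank lattice. We use the MMSE-GDFE lattice decoder [3],
$$\hat x=\arg\min_{x\in\Lambda+x_0}\ |y-Hx|^2+|x|^2 . \tag{3}$$
We write $P_e(\mathcal C,H)$ for the error probability with a uniformly distributed codeword, counting ties as errors. In this work we show that one lattice code can be reliable on all of (2), at any rate below $C$.

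### A. Discussion and Organization of the Work

Root and Varaiya [2] found the capacity of compound Gaussian channels by quantizing the set of matrices. Campello, Ling and Belfiore [1] carried this method over to algebraic lattices. They treat $H=I_T\otimes H_0$ with $H_0$ of fixed size, and ergodic fading with known statistics. The codes of Ordentlich and Erez [4] and of Luzzi and Vehkalahti [5] come within a constant gap of capacity, the latter for very general fading; see also [6]. As pointed out in [5], the Minkowski–Hlawka theorem gives a good lattice for each channel state, but no lattice good for all of them. In all these works $H$ is block diagonal with blocks of fixed size. Arbitrary matrices appear in the dual problem of universal quantization, which Harbuzova, Ordentlich and Polyanskiy [7] treat with unstructured codebooks.

For lattices, arbitrary matrices pose a specific difficulty. A quantizer for (2) has $e^{\Theta(n^2)}$ cells, while averaging bounds the probability that a lattice fails on one cell only by $e^{-\Theta(n)}$. The linear independence argument of Zyablov and Pinsker [8] does better. However, it can use at most $n$ lattice vectors, each contributing a factor $e^{-\varepsilon n}$ at gap $\varepsilon$ to capacity. It therefore stops at $e^{-\varepsilon n^2}$, which is not enough when $\varepsilon$ is small.

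The contributions of this paper are the following.

- We prove a Minkowski–Hlawka theorem that holds simultaneously for up to $e^{cn^2\log n}$ test functions, for all their translates, and for pairs of lattice points (Theorem 1, proved in Section V).
- We obtain a single lattice that approaches the Poltyrev limit for all matrices of determinant one whose singular values lie between a constant and $n^\alpha$ (Section III).
- We obtain a single lattice code of any rate $R<C$ for the whole set (2), for some $\alpha>0$ (Section IV).
- We show that no such code exists when $\alpha>C/2R$ (Section VI).

The lattice is built one generator at a time while a potential function is tracked, as in the work of Rogers [9] on coverings and of Guruswami, Håstad, Sudan and Zuckerman [10] on list decoding. Sharper counts for the translates of a *single* convex body are given in [11]. The new ingredient is that a generator is harmful with probability only $n^{-cn}$, rather than $e^{-cn}$. This follows from Lemma 5, a counterpart on the torus of the gain in the sharp Young inequality [12].

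## II. Notation and Initial Definitions

### A. Lattices

We write $V(\Lambda)$ for the covolume of a lattice and $\lambda_1(\Lambda)$ for its minimum distance. The closed ball of radius $r\sqrt n$ about the origin of $\mathbb R^n$ is $B(r)$. Its volume is at most $(2\pi e r^2)^{n/2}$, and equals this up to a factor $e^{o(n)}$. A lattice of covolume one is *stable* if all its sublattices have covolume at least one. We use two published results, in which $C_1$ and $C_2$ are absolute constants.

**Fact 1** (Shapira and Weiss [13]). *For all large $m$ there is a lattice $\Gamma_0\subset\mathbb R^m$ of covolume one in which every sublattice of rank $k$ has covolume at least $(m/C_1)^{k(m-k)/2m}$.*

**Fact 2.** *Every stable lattice in $\mathbb R^m$ has covering radius at most $C_2\sqrt m$.*

Regev and Stephens-Davidowitz [14, Sec. 6] derived Fact 2 from the slicing conjecture, which Klartag and Lehec [15] have since proved.

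### B. Metrics and Test Functions

For a positive definite matrix $M$, let $|x|_M=(x^TMx)^{1/2}$. Define
$$\mathcal M(C,g)=\{M:\ I\preceq M\preceq g^2I,\ \ \det M\le e^{2Cn}\}.$$
This set has a net whose size does not depend on $g$.

**Lemma 1.** *Let $0<\eta<1$. Every set $\mathcal S\subset\mathcal M(C,g)$ has a subset $\mathcal N$ of size at most $(20e^C/\eta)^{n^2}$ such that each $M'\in\mathcal S$ satisfies*
$$(1-\eta)M\preceq M'\preceq(1+\eta)M\quad\text{for some }M\in\mathcal N. \tag{4}$$

*Proof.* Let $U_M=\{M^{-1/2}(I+X):\|X\|\le\eta/10\}$. This set lies in the operator-norm ball of radius 2 in $\mathbb R^{n\times n}$ and fills at least a fraction $(e^{-C}\eta/20)^{n^2}$ of it. Take $\mathcal N$ maximal such that the sets $U_M$ are disjoint. If $U_{M'}$ meets $U_M$, then $M'^{1/2}=(I+X')(I+X)^{-1}M^{1/2}$ with $\|X\|,\|X'\|\le\eta/10$. This gives (4). ∎

A *test function* is a bounded Borel function $f\ge0$ on $(\mathbb R^n)^d$, where $d\in\{1,2\}$. Given $M$, its *envelope* is
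$$f^\delta(X)=\sup\{f(X'):\ |x_i'-x_i|_M<\delta\sqrt n\ \text{ for all } i\le d\}.$$
For $v\in\mathbb R^n$ and $p\in\mathbb Z^d$ we write $vp=(p_1v,\dots,p_dv)$. For $\sigma>0$, put
$$\nu_\sigma(f)=\max\Big\{\sup f,\ \ \sigma^{-n}\sup_{p,Y}\int_{\mathbb R^n} f(Y+vp)\,dv,\ \ \sigma^{-dn}\int f\Big\},$$
where $p$ ranges over the primitive vectors of $\mathbb Z^d$ and $Y$ over $(\mathbb R^n)^d$. For $d=1$ the last two terms coincide. For $d=2$ the three terms correspond to ranks $0$, $1$ and $2$ in Rogers' mean value formula [16].

### C. A Uniform Minkowski–Hlawka Theorem

**Theorem 1.** *Fix $C,r,\sigma,\delta,\varepsilon>0$. There is a $c>0$ such that, for all large $n$ and all $2\le g\le n^{1/4}$, there is a random lattice $\Lambda\subset\mathbb R^n$ of covolume $\sigma^n$ with the following property. For each $M\in\mathcal M(C,g)$ and each test function $f$ supported in $B(r)^d$, the bound*
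$$\sup_Y\sum_{X\in\Lambda^d}f(X+Y)\le e^{\varepsilon n}\,\nu_\sigma(f^\delta) \tag{5}$$
*holds outside an event of probability at most $\exp(-cn^2\log n/\log g)$.*

We will apply the theorem in the following form.

**Corollary 1.** *Fix $C,r,\sigma,\delta,\varepsilon>0$. There is a $c>0$ such that, for all large $n$, all $2\le g\le n^{1/4}$, and every family of at most $\exp(cn^2\log n/\log g)$ pairs $(M,f)$ as in Theorem 1, some lattice $\Lambda$ satisfies (5) for the whole family and has*
$$\sigma^n\le V(\Lambda)\le 2e^{\varepsilon n}\sigma^n,\qquad \lambda_1(\Lambda)\ge\sigma\sqrt n/10 .$$

*Proof.* We may assume $\delta\le\sigma/10\le r$. Add to the family the indicator of $B(\sigma/10)$, with $M=I$; its envelope has $\nu_\sigma=1$. The union bound gives a lattice $\Lambda_0$ satisfying all the bounds (5). In particular, $\Lambda_0$ has at most $e^{\varepsilon n}$ points in $B(\sigma/10)$.

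We remove these points by the usual sparsification (see, e.g., [17]). Take a prime $P\in(e^{\varepsilon n},2e^{\varepsilon n}]$. No nonzero point of $\Lambda_0\cap B(\sigma/10)$ lies in $P\Lambda_0$, since the ball would then contain more than $P$ lattice points. A random nonzero linear form on $\Lambda_0/P\Lambda_0$ vanishes on a given nonzero class with probability less than $1/P$. Hence some form vanishes on none of the nonzero short vectors. Let $\Lambda$ be its kernel in $\Lambda_0$. The bounds (5) pass to sublattices. ∎

When $g$ is a constant times $n^\alpha$, the family may have size about $e^{cn^2/\alpha}$. For small $\alpha$, this exceeds the size of the net in Lemma 1.

## III. The Infinite Compound Channel

We first drop the power constraint. Any point of $\Lambda$ may be sent through (1), and the receiver finds the point of $H\Lambda$ closest to $y$. Denote the error probability by $P_e(\Lambda,H)$. For $|\det H|=1$, the Poltyrev limit is $V(\Lambda)^{1/n}=\sqrt{2\pi e}$.

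**Theorem 2.** *Let $\kappa>1$ and $\sigma'>\sqrt{2\pi e}$. There are $\alpha,E>0$ such that, for all large $n$, some lattice $\Lambda$ with $V(\Lambda)^{1/n}\le\sigma'$ has $P_e(\Lambda,H)\le e^{-En}$ for every $n\times n$ matrix $H$ with $|\det H|=1$ and all singular values in $[1/\kappa,n^\alpha]$.*

*Proof.* Choose $\sigma<\sigma'$ and $0<\gamma\le1/2$ such that $\sqrt{2\pi e}\,(1+\gamma)^2/(1-\gamma)\le e^{-\gamma}\sigma$. Put $\ell=\sigma/10$ and
$$\varpi(t)=\Pr\big(|w|\le(1+\gamma)\sqrt n,\ w_1\ge t/2\big),\qquad t\ge0.$$
This function is nonincreasing, is at most $e^{-t^2/8}$, and vanishes for $t>2(1+\gamma)\sqrt n$. The set $\{u:|w-u|\le|w|\}$ is a ball of radius $|w|$, so $\int\varpi(|u|)\,du\le\operatorname{vol}B(1+\gamma)$. By the union bound,
$$P_e(\Lambda,H)\le e^{-\gamma^2n/2}+\sum_{\lambda\in\Lambda\setminus\{0\}}\varpi(|H\lambda|). \tag{6}$$

The matrices $M'=\kappa^2H^TH$ lie in $\mathcal M(\log\kappa,2\kappa n^\alpha)$ and have determinant $\kappa^{2n}$. Take a net for them with $\eta=\gamma$. For $M$ in the net, define
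$$f_M(\lambda)=\varpi\big(\kappa^{-1}\max\{(1-\gamma)|\lambda|_M,\ \ell\sqrt n\}\big).$$
This function is supported in $B(6\kappa)$ and bounded by $e^{-\ell^2n/8\kappa^2}$. With $\delta=\gamma\ell$,
$$f_M^\delta(\lambda)\le\varpi\Big(\frac{(1-\gamma)|\lambda|_M}{(1+\gamma)\kappa}\Big),\qquad\text{so that}\qquad \sigma^{-n}\int f_M^\delta\le e^{-\gamma n}.$$

Choose $\varepsilon<\min\{\gamma,\ \ell^2/8\kappa^2,\ \log(\sigma'/\sigma)\}$. For small $\alpha$, Corollary 1 applies to all the pairs $(M,f_M)$. For the resulting lattice, (4) and the minimum distance give $\varpi(|H\lambda|)\le f_M(\lambda)$ for all nonzero $\lambda\in\Lambda$. By (5), the sum in (6) is exponentially small, uniformly in $H$. ∎

## IV. Shaping: The Power-Constrained Channel

**Theorem 3.** *Let $0<R<C$. There are $\alpha,E>0$ such that, for all large $n$, some lattice code $\mathcal C$ with $|\mathcal C|\ge e^{nR}$ satisfies*
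$$P_e(\mathcal C,H)\le e^{-En}\qquad\text{for every }H\in\mathbb H_n(C,\alpha).$$

Without a dither, the transmitted lattice point is part of the effective noise. We must therefore count pairs consisting of a codeword and an error vector. This is where the case $d=2$ of Theorem 1 is needed.

Put $R_1=(R+C)/2$, $\rho=e^{-R_1}$, $\sigma=\sqrt{2\pi e}\,\rho$ and $\ell=\sigma/10$. Then $\sigma^{-n}\operatorname{vol}B(t)\le(t/\rho)^n$. Since $1-\rho^2\le2R_1<2C$, we can fix $0<\gamma\le1/10$ with
$$3\gamma\le C-R_1,\qquad (1+2\gamma)^2-(1-2\gamma)^2\rho^2<2C. \tag{7}$$

Let $M\succeq I$ have determinant $e^{2Cn}$, and let $0<\eta\le s\le\gamma/4$. Take $\xi\sim N(0,(1+\eta)M-I)$ and put $z(x)=M^{-1}(\xi-x)$. Define
$$\varphi_s(x)=\mathbf 1\{|x|\le(1+s)\sqrt n\}\ \Pr\big(|z(x)|_M\ge(1+\gamma-s)\sqrt n\big),$$
$$\chi_s(x,\lambda)=\mathbf 1_{\Omega_s}(x,\lambda)\ \Pr\big(|z(x)|_M\le(1+\gamma+s)\sqrt n,\ \ |z(x)-\lambda|_M\le|z(x)|_M+s\sqrt n\big).$$
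Here $\Omega_s$ is the set of pairs with
$$|x|\le(1+s)\sqrt n,\qquad |\lambda|\ge(\ell-s)\sqrt n,\qquad |x+\lambda|\ge((1-\gamma)\rho-s)\sqrt n.$$
These functions are supported in $B(3)$ and $B(3)^2$. Since $|M^{-1}v|_M\le|v|\le|v|_M$, their envelopes with $\delta=s$ are at most $\varphi_{4s}$ and $\chi_{4s}$.

**Lemma 2.** *There are $E_1,s_1>0$, depending only on $R$ and $C$, such that $\nu_\sigma(\varphi_s)$ and $\nu_\sigma(\chi_s)$ are at most $e^{(R_1-E_1)n}$ whenever $\eta\le s\le s_1$.*

The proof is a Gaussian computation, given in the Appendix.

*Proof of Theorem 3.* Fix $s>0$ with $4s<\min\{s_1,\gamma/4,E_1,R_1-R\}$, and let $\eta=(s/20)^2$.

(i) *The lattice.* The matrices $M'=I+H^TH$ with $H\in\mathbb H_n(C,\alpha)$ lie in $\mathcal M(C,2n^\alpha)$. Take a net for them from Lemma 1. Apply Corollary 1, with $\delta=\varepsilon=s$, to the functions $\varphi_s$ and $\chi_s$ of every $M$ in the net, and to the indicator of $B(1)$ with $M=I$. This is possible when $\alpha$ is small enough.

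(ii) *The shift.* Let $x_0$ be uniform modulo $\Lambda$. By (5), we always have $|\mathcal C|\le e^{(R_1+2s)n}$. The mean of $|\mathcal C|$ is $\operatorname{vol}B(1)/V(\Lambda)$, which is at least $2e^{(R_1-2s)n}$ for large $n$. Hence
$$\Pr\big(|\mathcal C|\ge e^{(R_1-2s)n}\big)\ge e^{-4sn}.$$
The probability that $\Lambda+x_0$ meets $B((1-\gamma)\rho)$ is at most $(1-\gamma)^n<e^{-4sn}$. We can therefore fix $x_0$ so that $|\mathcal C|\ge e^{(R_1-2s)n}$ and $\Lambda+x_0$ misses this ball. Then $(x,\lambda)\in\Omega_s$ for all $x\in\mathcal C$ and all nonzero $\lambda\in\Lambda$.

(iii) *The error probability.* Fix $H$, and let $M$ be a net point satisfying (4). Completing the square shows that (3) returns the point closest to $M'^{-1}H^Ty$ in the norm $|\cdot|_{M'}$. When $x$ is sent,
$$M'^{-1}H^Ty=x+z',\qquad z'=M'^{-1}(H^Tw-x).$$
An error requires $|z'-\lambda|_{M'}\le|z'|_{M'}$ for some nonzero $\lambda\in\Lambda$.

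Realize $\xi$ as $H^Tw+\zeta$, where $\zeta$ is independent of $w$ and has covariance $(1+\eta)M-M'\preceq2\eta M$. Then $z(x)=M^{-1}M'z'+M^{-1}\zeta$. By Markov's inequality, $|M^{-1}\zeta|_M\le2\sqrt{\eta n}$ with probability at least $1/2$. On this event, which is independent of $w$,
$$|z(x)-z'|_M\le\eta|z'|_M+2\sqrt{\eta n}.$$
Also $(1-\eta)|v|_M\le|v|_{M'}\le(1+\eta)|v|_M$ for all $v$. By the choice of $\eta$, it follows that
$$\Pr\big(|z'|_{M'}>(1+\gamma)\sqrt n\big)\le2\varphi_s(x),$$
$$\Pr\big(|z'-\lambda|_{M'}\le|z'|_{M'}\le(1+\gamma)\sqrt n\big)\le2\chi_s(x,\lambda)$$
for $x\in\mathcal C$ and nonzero $\lambda\in\Lambda$. Now (5), together with Lemma 2 applied at $4s$, gives
$$P_e(\mathcal C,H)\le\frac2{|\mathcal C|}\Big(\sum_{x\in\Lambda+x_0}\varphi_s(x)+\sum_{x\in\Lambda+x_0}\sum_{\lambda\in\Lambda}\chi_s(x,\lambda)\Big)\le4e^{-(E_1-3s)n}.\qquad∎$$

Letting $R$ tend slowly to $C$ gives the following.

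**Corollary 2.** *For any sequence $\alpha_n\to0$, there are lattice codes with rates tending to $C$ whose error probabilities tend to zero uniformly on $\mathbb H_n(C,\alpha_n)$.*

The compound MIMO channel of [1] is a special case, since its matrices have bounded norm.

**Remark 1.** If $H^TH\succeq H_0^TH_0$, the receiver can simulate the channel $H_0$ by filtering and adding noise. With this front end, the code of Theorem 3 is reliable on *every* matrix whose singular values $h_i$ satisfy $\frac1{2n}\sum_i\log(1+\min\{h_i,n^\alpha\}^2)\ge C$.

## V. Construction of Good Ensembles

This section proves Theorem 1. By scaling, we may take $\sigma=1$. We may also assume $r\ge1$, $\delta\le1/3$ and $\varepsilon\le1/2$. It suffices to prove (5) with $16\varepsilon$ and $3\delta$ in place of $\varepsilon$ and $\delta$. Put $r_1=r+1$. All constants are independent of $n$, $g$, $M$ and $f$, and $n$ is large.

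### A. The Random Ensemble

Let $s_0\ge e$ be a constant depending only on $r$, fixed in Lemma 3. Let $K=K_0g$, where $K_0\ge s_0$ is a large constant that will be chosen last. Let $j$ be the least integer with $K^{j/(n-j)}\ge s_0$, and put $m=n-j$. Then
$$\frac n{2\log K}\le j\le\frac{n\log s_0}{\log K}+1,\qquad s_0\le K^{j/m}\le2s_0.$$
For large $K_0$ we have $m\ge n/2$ and $210^j\le e^{\varepsilon n/2}$.

Identify $\mathbb R^m$ with the first $m$ coordinates of $\mathbb R^n$. Let $\Gamma=K^{j/m}\Gamma_0$, with $\Gamma_0$ as in Fact 1, and let $\mathbb T=\mathbb R^m/\Gamma$. Integrals over $\mathbb T^d$ are taken with respect to the uniform probability measure. Choose $u_1,\dots,u_j\in\mathbb T$ independently and uniformly, and set
$$\Lambda=\Big\{\Big(\lambda+\sum_{i=1}^j a_iu_i,\ \frac aK\Big):\ \lambda\in\Gamma,\ a\in\mathbb Z^j\Big\}. \tag{8}$$
Since $V(\Gamma)=K^j$, this lattice has covolume one.

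Fix $M\in\mathcal M(C,g)$, and let $M_1$ be its upper left $m\times m$ block. Let $\omega_t$ be the density on $\mathbb T$ of $N(0,tM_1^{-1})$ reduced modulo $\Gamma$.

**Lemma 3.** *For a suitable $s_0$ we have $\lambda_1(\Gamma)\ge48r_1^2\sqrt n$. Moreover, there is an $L\ge1$, depending only on $r$ and $C$, such that*
$$\sup\omega_t\le e^{L^2n/2t}\ \ \text{for all }t>0,\qquad \sup\omega_t\le(eL^2/t)^{n/2}\ \ \text{for }t\le L^2.$$

*Proof.* The first claim follows from the case $k=1$ of Fact 1.

The eigenvalues of $M_1$ lie in $[1,g^2]$, and $\det M_1\le\det M$ by interlacing. The map $A=M_1^{1/2}/(\det M_1)^{1/2m}$ has determinant one and condition number at most $g$. It therefore shrinks $k$-dimensional volumes by a factor of at most $g^{k(m-k)/m}$. Since $g\le\sqrt{m/C_1}$, Fact 1 shows that $A\Gamma_0$ is stable. By Fact 2, the covering radius of $\Gamma$ in the norm $|\cdot|_M$ is at most $L\sqrt n$, where $L=\max\{1,2s_0e^{2C}C_2\}$.

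The function $\omega_t$ has positive Fourier coefficients, so its maximum is at $0$. Pairing the terms $\lambda$ and $-\lambda$ in the periodized Gaussian gives $\omega_t(y)\ge e^{-|y|_M^2/2t}\omega_t(0)$. Integrating over $\mathbb T$ proves the first bound. The second follows from the first at $t=L^2$, because $t^{m/2}\omega_t(0)$ increases with $t$. ∎

### B. Gaussian Mixtures

Let $S$ be a positive semidefinite $d\times d$ matrix. Denote by $\mathsf G_S$ the convolution on $\mathbb T^d$ with the centered Gaussian of covariance $S\otimes M_1^{-1}$, and write $\mathsf G_t$ for $\mathsf G_{tI}$. These operators are self-adjoint and satisfy $\mathsf G_S\mathsf G_{S'}=\mathsf G_{S+S'}$. For nonzero $p\in\mathbb Z^d$, put $S_p=pp^T/|p|^2$.

A *$t$-mixture* is a function $\mathsf G_t\mu$, where $\mu$ is a finite nonnegative measure on $\mathbb T^d$. Translates, sums and nonnegative integrals of $t$-mixtures are $t$-mixtures.

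**Lemma 4.** *Let $F$ be a $t$-mixture on $\mathbb T^d$.*

*(i) For each integer $k\ge1$, $F^k$ is a $(t/k)$-mixture.*

*(ii) For $Y\in\mathbb T^d$ and nonzero $p\in\mathbb Z^d$, the function $u\mapsto F(Y+up)$ is a $(t/|p|^2)$-mixture on $\mathbb T$.*

*Proof.* Write $F(Y)=\int e^{-|Y-Z|_M^2/2t}\,d\tilde\mu(Z)$, with $\tilde\mu$ a $\Gamma^d$-periodic measure and squared norms summed over the $d$ components.

For (i), use $\sum_{i\le k}|Y-Z_i|_M^2=k|Y-\bar Z|_M^2+\sum_{i\le k}|Z_i-\bar Z|_M^2$, where $\bar Z$ is the mean of the $Z_i$.

For (ii), use $|Y+up-Z|_M^2=|p|^2|u-v|_M^2+|Y+vp-Z|_M^2$, where $v=\sum_ip_i(z_i-y_i)/|p|^2$.

In each case the last term is absorbed into the mixing measure. The new measure is periodic, as one sees by translating all the $Z_i$ by one element of $\Gamma^d$ in (i), and $Z$ by $\lambda p$ with $\lambda\in\Gamma$ in (ii). ∎

The next lemma says that a function living on a sparse set has very few approximate periods.

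**Lemma 5.** *Let $0<t\le T$ and let $p\in\mathbb Z^d$ be nonzero. Let $\psi,\psi'\ge0$ have norm at most one in $L^2(\mathbb T^d)$. Suppose that $\psi'$ is a $t$-mixture, and that $\psi$ vanishes outside a set $A$ with $\sup\mathsf G_{TS_p}\mathbf 1_A\le e^{-2\varepsilon n}$. Then*
$$O(u)=\int_{\mathbb T^d}\psi(Y)\,\psi'(Y+up)\,dY$$
*satisfies $O\le1$ and $\int_{\mathbb T}O^\beta\le\beta^{-\varepsilon nt/T}$ for every integer $\beta\ge1$.*

*Proof.* The Cauchy–Schwarz inequality gives $O\le1$ and
$$(\mathsf G_{TS_p}\psi)^2\le\mathsf G_{TS_p}\mathbf 1_A\cdot\mathsf G_{TS_p}(\psi^2).$$
Hence $\|\mathsf G_{TS_p}\psi\|_2\le e^{-\varepsilon n}$. By Parseval's identity and Hölder's inequality, $\|\mathsf G_{t'S_p}\psi\|_2\le e^{-\varepsilon nt'/T}$ for $0\le t'\le T$. Therefore
$$\mathsf G_{t'/|p|^2}O(u)=\int(\mathsf G_{t'S_p}\psi)(Y)\,\psi'(Y+up)\,dY\le e^{-\varepsilon nt'/T}.$$

By Lemma 4, $O^k=\mathsf G_{t/(k|p|^2)}\mu_k$ for a nonnegative measure $\mu_k$ of mass $\int O^k$. Taking $t'=t/k$, we obtain
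$$\int O^{k+1}=\int\mathsf G_{t/(k|p|^2)}O\ d\mu_k\le e^{-\varepsilon nt/(kT)}\int O^k .$$
Multiply these inequalities for $k<\beta$, and use $\sum_{k<\beta}1/k\ge\log\beta$. ∎

### C. Adding One Generator at a Time

For a test function $f$, put $\|f\|_\Gamma=\sup_Y\sum_{X\in\Gamma^d}f(X+Y)$. The following proposition says that a bound on a heavily smoothed count implies a bound on the count itself.

**Proposition 1.** *Fix $r'>0$, $0<\delta'\le1$ and $T\ge1$, and let $K_0$ be large enough. There is a $c>0$ with the following property. Let $f$ be a test function supported in $B(r')^d$, and let $\theta_0\ge\|f^{\delta'}\|_\Gamma$ be nonrandom. On $\mathbb T^d$ define*
$$F_0(Y)=\sum_{X\in\Lambda^d}f^{\delta'}(X+Y),\qquad F=\mathsf G_\tau F_0,\qquad\tau=\delta'^2/16.$$
*Outside an event of probability at most $\exp(-cn^2\log n/\log g)$, the condition*
$$\sup\mathsf G_{TS_p}F\le\theta_0\quad\text{for all nonzero }p\in\mathbb Z^d \tag{9}$$
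*implies $\sum_{X\in\Lambda^d}f(X+Y)\le e^{7\varepsilon n}\theta_0$ for all $Y\in(\mathbb R^n)^d$.*

*Proof.* (i) *Reduction to $F$.* Modulo $\Lambda^d$, the last $j$ coordinates of each component of $Y$ can be placed in $[0,1/K)$. They then have $M$-norm at most $g\sqrt j/K<\delta'\sqrt n/2$. By Markov's inequality, the Gaussian defining $\mathsf G_\tau$ has all its components of $M$-norm at most $\delta'\sqrt n/2$ with probability at least $1/2$. Hence
$$\sum_{X\in\Lambda^d}f(X+Y)\le2\sup F.$$

Index the cosets of $\Gamma^d$ in $\Lambda^d$ by $a=(a_1,\dots,a_j)$, with $a_i\in\mathbb Z^d$. Then
$$F(Y)=\sum_ak_a\Big(Y+\sum_iu_ia_i\Big),$$
where $k_a$ is obtained by periodizing $f^{\delta'}(\,\cdot\,,a/K)$ over $\Gamma^d$ and applying $\mathsf G_\tau$. Each $k_a$ is a nonrandom $\tau$-mixture bounded by $\theta_0$.

Let $N=\lceil K^2\rceil$. If $k_a\ne0$, then $|a|\le K(r'+1)\sqrt{2n}$. For large $K_0$ this is at most $N\sqrt{dj}$, because $n/j\le2\log K$. A ball of radius $N\sqrt{dj}$ in $\mathbb R^{dj}$ meets at most $(8\pi e)^{dj/2}\le70^j$ cubes of the grid of side $N$. Fix one such cube and restrict $a$ to it. Each $a_i$ now takes $D=N^d$ values.

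(ii) *The potential.* For $0\le i\le j$ and $b=(a_{i+1},\dots,a_j)$, define
$$F_{i,b}(Y)=\sum_{a_1,\dots,a_i}k_{(a_1,\dots,a_i,b)}\Big(Y+\sum_{l\le i}u_la_l\Big),\qquad \Phi_i=\sum_b\int F_{i,b}^{\,q}.$$
Here $q$ is a fixed even integer with $(eL^2q/\tau)^{1/q}\le e^\varepsilon$. The $F_{i,b}$ are $\tau$-mixtures that depend only on $u_1,\dots,u_i$, and
$$F_{i,b}(Y)=\sum_{a_i}F_{i-1,(a_i,b)}(Y+u_ia_i).$$

Put $\theta=e^{2\varepsilon n}\theta_0$. Any $D$ nonnegative numbers $t_e$ satisfy
$$\Big(\sum_et_e\Big)^q\le(D\theta)^{q-1}\sum_et_e+2^q\sum_et_e^q+D^{2q}\sum_{e\ne e'}\mathbf 1\{t_e>\theta\}(t_et_{e'})^{q/2}.$$
Indeed, the first term suffices if the largest number is at most $\theta$. The second suffices if all the others are at most $1/D$ times the largest. The third suffices in the remaining case.

Apply this to the recursion for $F_{i,b}$, integrate, and sum over $b$. Since $\sum_b\int F_{i,b}\le\int F$, we obtain
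$$\Phi_i\le(D\theta)^{q-1}\int F+\big(2^q+D^{2q+1}\,\overline O_i(u_i)\big)\Phi_{i-1}. \tag{10}$$
Here $\overline O_i$ is a weighted sum of functions $O$ of the form in Lemma 5, one for each $b$ and each pair $e\ne e'$ of values of $a_i$. Explicitly, write $F_e=F_{i-1,(e,b)}$, omit the terms that vanish identically, and take
$$p=e'-e,\qquad A=\{F_e>\theta\},\qquad \psi=\frac{\mathbf 1_AF_e^{q/2}}{\|F_e^{q/2}\|_2},\qquad \psi'=\frac{F_{e'}^{q/2}}{\|F_{e'}^{q/2}\|_2}.$$
The weight of this term is $\|F_e^{q/2}\|_2\|F_{e'}^{q/2}\|_2/(D\Phi_{i-1})$. By Cauchy–Schwarz, the weights sum to at most one. The function $\overline O_i$ depends only on $u_1,\dots,u_{i-1}$.

(iii) *Bad steps are rare.* Call step $i$ *bad* if both of the following hold:

- every $F_{i-1,b}$ satisfies (9) in place of $F$;
- $\overline O_i(u_i)>D^{-2q-1}$.

The first condition depends only on $u_1,\dots,u_{i-1}$. When it holds, $\mathbf 1_A\le F_e/\theta$ gives $\mathsf G_{TS_p}\mathbf 1_A\le e^{-2\varepsilon n}$. By Lemma 4, $\psi'$ is a $t$-mixture with $t=2\tau/q$. So Lemma 5 applies to every term of $\overline O_i$.

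Take $\beta=\lceil\sqrt n\rceil$ and note that $D\le n^2$. By Jensen's and Markov's inequalities,
$$\Pr(\text{step }i\text{ is bad}\mid u_1,\dots,u_{i-1})\le D^{(2q+1)\beta}\beta^{-\varepsilon nt/T}\le n^{-c_1n}$$
for a constant $c_1>0$. Let $J=\varepsilon n/\log D$. The probability that some cube has more than $J$ bad steps is at most
$$70^j\,2^j\,n^{-c_1nJ}\le\exp(-cn^2\log n/\log g),$$
because $\log D=O(\log g)$.

(iv) *Conclusion.* Suppose that (9) holds and that no cube has more than $J$ bad steps. Then $\int F\le\theta_0$, and $\Phi_0\le\theta_0^q$. Every $F_{i,b}$ satisfies (9), since one of its translates is at most $F$. The factor multiplying $\Phi_{i-1}$ in (10) is therefore at most $3^q$ at a step that is not bad, and at most $3^qD^{3q}$ at a bad step. Thus
$$\Phi_j^{1/q}\le(j+1)D\,\theta\,3^je^{3\varepsilon n}.$$

Let $F_j$ be the contribution of the cube to $F$, so that $\Phi_j=\int F_j^q$. Since $F_j^q$ is a $(\tau/q)$-mixture, Lemma 3 gives $\sup F_j^q\le(eL^2q/\tau)^n\Phi_j$. Hence $\sup F_j\le e^{\varepsilon n}\Phi_j^{1/q}$. Summing over the cubes,
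$$2\sup F\le2(j+1)D\,210^j\,e^{6\varepsilon n}\theta_0\le e^{7\varepsilon n}\theta_0.\qquad∎$$

### D. Proof of Theorem 1

It remains to verify (9). Put $T_0=L^2/2\varepsilon$, so that $\omega_{T_0}\le e^{\varepsilon n}$ by Lemma 3.

*The case $d=1$.* We allow arbitrary fixed $r'$ and $\delta'$, and take $T=T_0$. Then
$$\mathsf G_TF\le e^{\varepsilon n}\int_{\mathbb T}F_0=e^{\varepsilon n}K^{-j}\sum_{a\in\mathbb Z^j}\int_{\mathbb R^m}f^{\delta'}(v,a/K)\,dv\le e^{\varepsilon n}\int_{\mathbb R^n}f^{2\delta'}. \tag{11}$$
The last step holds because a cube of side $1/K$ in the last $j$ coordinates has $M$-diameter less than $\delta'\sqrt n$. Proposition 1 now gives, outside its exceptional event,
$$\sup_y\sum_{x\in\Lambda}f(x+y)\le e^{8\varepsilon n}\max\Big\{\|f^{2\delta'}\|_\Gamma,\ \int f^{2\delta'}\Big\}. \tag{12}$$
For $(r',\delta')=(r,\delta)$, the minimum distance of $\Gamma$ gives $\|f^{2\delta}\|_\Gamma\le\sup f$. This proves the theorem for $d=1$.

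*The case $d=2$.* We apply Proposition 1 with $(r',\delta')=(r,\delta)$ and $T=2T_0^2/\tau$. Put $Q=((\tau+T)/T_0)^{1/2}$. Neither $T$ nor $Q$ depends on $K_0$.

For nonzero $p\in\mathbb Z^2$ we have $\mathsf G_{TS_p}F=\mathsf G_SF_0$, where $S=\tau I+TS_p$. The ellipse $\{v\in\mathbb R^2:v^TS^{-1}v\le1/T_0\}$ has area at least $\pi\sqrt2>4$. By Minkowski's theorem, it contains a primitive vector $p'$. This vector satisfies $T_0p'p'^T\preceq S$ and $|p'|\le Q$. Consequently,
$$\sup\mathsf G_SF_0\le\sup\mathsf G_{T_0p'p'^T}F_0\le e^{\varepsilon n}\sup_Y\int_{\mathbb T}F_0(Y+vp')\,dv. \tag{13}$$

For each primitive $p'$ with $|p'|\le Q$, fix a basis $(p',p'')$ of $\mathbb Z^2$ with $|p''|\le|p'|$. Define
$$h(x)=\int_{\mathbb R^n}f^{2\delta}(vp'+xp'')\,dv,\qquad \tilde h(x)=\int_{\mathbb R^n}f^{3\delta}(vp'+xp'')\,dv.$$
Every element of $\Lambda^2$ is uniquely $x'p'+xp''$ with $x',x\in\Lambda$. Write $Y=y'p'+yp''$, and unfold the sum over $x'$ as in (11). For $K_0>Q/\delta$ this gives
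$$\int_{\mathbb T}F_0(Y+vp')\,dv\le\sum_{x\in\Lambda}h(x+y). \tag{14}$$

If $(x_1,x_2)=vp'+xp''$, then $x=\pm(p_1'x_2-p_2'x_1)$. So $h$ and $\tilde h$ are supported in $B(2|p'|r_1)$. We apply (12) to $h$ with $r'=2Qr_1$ and $\delta'=\delta/2Q$. Then $h^{2\delta'}\le\tilde h$ and $\int\tilde h=\int f^{3\delta}$.

We claim that also $\|\tilde h\|_\Gamma\le\nu_1(f^{3\delta})$. Put $\ell_0=48r_1^2$.

- If $4|p'|r_1<\ell_0$, each sum defining $\|\tilde h\|_\Gamma$ has at most one nonzero term. That term is one of the integrals in the definition of $\nu_1(f^{3\delta})$.
- Otherwise, a packing argument shows that there are at most $(8|p'|r_1/\ell_0)^n$ nonzero terms. Each is at most $\operatorname{vol}B(\sqrt2r_1/|p'|)\cdot\sup f\le(6r_1/|p'|)^n\sup f$. Their sum is at most $\sup f$.

Combine (12), (13) and (14) for the finitely many vectors $p'$. Outside the corresponding exceptional events, (9) holds with $\theta_0=e^{9\varepsilon n}\nu_1(f^{3\delta})$. This value is at least $\sup f\ge\|f^\delta\|_\Gamma$. Proposition 1 then gives the bound $e^{16\varepsilon n}\nu_1(f^{3\delta})$, as required.

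We have used Proposition 1 with three fixed sets of parameters, so one choice of $K_0$ serves for all of them. Decreasing $c$ absorbs the number of exceptional events. ∎

## VI. The Norm Constraint

The polynomial bound in (2) cannot be removed. The reason is that every decodable lattice lies in widely spaced layers, and a channel can spend its capacity resolving them.

**Theorem 4.** *Let $0<R<C$ and $\alpha>C/2R$. For all large $n$, every lattice code with $|\mathcal C|\ge e^{nR}$ has $P_e(\mathcal C,H)\ge1/2$ for some $H\in\mathbb H_n(C,\alpha)$.*

*Proof.* The set $\mathbb H_n(C,\alpha)$ contains $hI$, where $h^2=e^{2C}-1$. We may assume that $P_e(\mathcal C,hI)<1/2$. Then, for some codeword $x$, the vector $(hw-x)/(1+h^2)$ lies in the Voronoi cell of $\Lambda$ with probability at least $1/2$.

Put $\varsigma=h/(1+h^2)$, and let $\Lambda'\subset\Lambda$ have rank $k$. The Voronoi cell of $\Lambda$ projects into that of $\Lambda'$, and the projected noise has density at most $(2\pi\varsigma^2)^{-k/2}$. Hence $V(\Lambda')\ge\frac12(2\pi\varsigma^2)^{k/2}\ge\varsigma^k$.

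Let $\Lambda_0=\Lambda$. Inductively, let $v_i$ be a shortest nonzero vector in the dual of $\Lambda_{i-1}$, taken in its span, and put $\Lambda_i=\Lambda_{i-1}\cap v_i^\perp$. The $v_i$ are mutually orthogonal, and Minkowski's theorem gives $|v_i|\le\sqrt n/\varsigma$.

Now take $k=\lceil Cn/(\alpha\log n)\rceil$, and let $\Pi$ be the orthogonal projection onto the span of $v_1,\dots,v_k$. For $x\in\Lambda+x_0$, once the values $\langle v_l,x\rangle$ with $l<i$ are fixed, $\langle v_i,x\rangle$ lies in a fixed coset of $\mathbb Z$. Summing a Gaussian weight one coordinate at a time gives
$$|\Pi\mathcal C|\le e^{k/2}\sum_{y\in\Pi(\Lambda+x_0)}e^{-k|y|^2/2n}\le e^{k/2}\prod_{i=1}^k\Big(1+|v_i|\sqrt{2\pi n/k}\Big)\le e^{(C/2\alpha+o(1))n}.$$

The matrix $H=(e^{2Cn/k}-1)^{1/2}\,\Pi$ belongs to $\mathbb H_n(C,\alpha)$. Its output depends on the codeword only through $\Pi x$. Any decoder therefore succeeds with probability at most $|\Pi\mathcal C|/|\mathcal C|$, which tends to zero. ∎

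## VII. Conclusion and Discussion

A single lattice code, with lattice decoding and no common randomness, approaches the white-input capacity of all linear Gaussian channels of a given capacity and subpolynomial norm. Neither a coherence time nor a bound on the number of antennas is needed. For each $R<C$, the supremum of the admissible exponents $\alpha$ is positive and at most $C/2R$.

We have not determined this exponent. The value given by our proof tends to zero as $R\to C$, while the upper bound tends to $1/2$. It is natural to ask whether a Haar-random lattice works for every $\alpha<1/2$. Our proof does not reach that range, because a bad step then loses too large a power of $n$. The results are also existence statements, and we make no claim about the complexity of the decoder (3).

## Appendix: Proof of Lemma 2

Throughout, $s$ is small in terms of $R$ and $C$, and $X\sim N(0,I_n)$ is independent of $\xi$. Bounding the Gaussian density from below shows that every $G\ge0$ supported in $B(1+s)$ satisfies
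$$\sigma^{-n}\int G\le e^{(R_1+2s)n}\,\mathbb E\,G(X). \tag{15}$$
The vector $Z=M^{1/2}z(X)$ has law $N(0,(1+\eta)I)$.

Both test functions are bounded by one. By Gaussian concentration,
$$\mathbb E\varphi_s(X)\le\Pr\big(|Z|\ge(1+\gamma-s)\sqrt n\big)\le e^{-\gamma^2n/8}.$$
With (15), this handles $\varphi_s$. For $\chi_s$ we go through the primitive vectors $p$, up to sign.

*The case $p=(0,1)$.* Given $x$ and $\xi$, the vector $\lambda$ is confined to an $M$-ball of radius $(1+2\gamma)\sqrt n$. By (7),
$$\sigma^{-n}\int\chi_s(x,\lambda)\,d\lambda\le\big((1+2\gamma)/\rho\big)^ne^{-Cn}\le e^{-\gamma n}.$$
Integrating over $x$ also gives $\sigma^{-2n}\int\chi_s\le e^{(R_1+s-\gamma)n}$.

*The case $|p_1|\ge2$.* The constraint on $|x|$ alone bounds the normalized integral by $e^{(R_1+s-\log2)n}$.

The remaining vectors are $p=(1,k)$, for which $\lambda=\lambda_0+kx$ with $\lambda_0$ fixed. By (15), it suffices to show that $\mathbb E\chi_s(X,\lambda_0+kX)$ is exponentially small, uniformly in $k$ and $\lambda_0$.

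*The case $k=0$.* Put $u=M^{1/2}\lambda_0$. We may assume $|u|\ge|\lambda_0|\ge(\ell-s)\sqrt n$. The event in $\chi_s$ implies $|Z|\le2\sqrt n$ and $|Z-u|\le|Z|+s\sqrt n$. Hence $2\langle Z,u\rangle\ge|u|^2-5sn\ge|u|^2/2$. This has probability at most $e^{-\ell^2n/64}$.

For $k\ne0$, the event implies $|W|\le(1+2\gamma)\sqrt n$, where $W=Z-M^{1/2}(\lambda_0+kX)$. This vector is Gaussian, with mean $\mu=-M^{1/2}\lambda_0$ and covariance
$$\Sigma=\big((1+k)^2+\eta\big)I+k^2(M-I).$$
For every $t>0$, the Chernoff bound gives
$$\Pr\big(|W|\le(1+2\gamma)\sqrt n\big)\le e^{t(1+2\gamma)^2n/2}\,\det(I+t\Sigma)^{-1/2}\,e^{-\frac t2\mu^T(I+t\Sigma)^{-1}\mu}. \tag{16}$$

*The case $k\notin\{0,-1\}$.* Here $\Sigma\succeq M$, so $\det(I+t\Sigma)\ge(1+te^{2C})^n$ by Minkowski's determinant inequality. Since $(1+2\gamma)^2<e^{2C}$, a small fixed $t$ makes (16) exponentially small.

*The case $k=-1$.* Here $x+\lambda=\lambda_0$, so we may assume $|\lambda_0|\ge((1-\gamma)\rho-s)\sqrt n$. Take $t=1$. Then $M\preceq I+\Sigma\preceq(1+\eta)M$, and
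$$\mu^T(I+\Sigma)^{-1}\mu\ge\frac{|\lambda_0|^2}{1+\eta}\ge(1-2\gamma)^2\rho^2n.$$
So (16) is at most $\exp\big(\frac n2[(1+2\gamma)^2-(1-2\gamma)^2\rho^2-2C]\big)$, which is exponentially small by (7).

Let $E_0>0$ be smaller than $R_1$, $\gamma$, $\log2$ and all the decay rates above. None of these depends on $s$. The lemma holds with $E_1=E_0/2$ and $s_1$ small enough. ∎
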